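\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Gl}{\mathcal{G}_\ell}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{subsection}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
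\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem*{remark*}{Remark}

\title{Monodromy groups of curves with automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a curve over a number field, with an action of an arbitrary finite group $G$. The determinants of the isotypic parts of $\HH^1(C)$ give rise to Hodge classes on powers of the Jacobian. We compute the Galois action on these classes from a canonical divisor of $C/G$ and values of the Gamma function. For general $C$, we deduce closed formulas for the $\ell$-adic monodromy group, the Sato-Tate group and the connected monodromy field. For cyclic covers of the line of odd prime degree, the answer depends on the vanishing of two sums of roots of unity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

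The automorphisms of a curve constrain the Galois representations of its Jacobian in two ways. They induce endomorphisms, and they often force the existence of Hodge classes that are not polynomials in divisor classes. The field of definition of the endomorphisms is usually easy to find. The purpose of this paper is to find that of the other classes.

\subsubsection*{Connected monodromy fields}
Let $A$ be an abelian variety over a number field $K\subset\Qbar\subset\C$. Fix a prime $\ell$ and an isomorphism $\Qbar_\ell\cong\C$. Write $\Gl$ for the Zariski closure of the image of $\Gal_K=\Gal(\Qbar/K)$ acting on $\HH^1(A_{\Qbar},\Q_\ell)$. The kernel of $\Gal_K\to\Gl/\Gl^0$ cuts out the \emph{connected monodromy field} $K(\varepsilon_A)$, which Serre showed to be independent of $\ell$. Its Galois group over $K$ is the component group of the Sato-Tate group of $A$.

The field $K(\varepsilon_A)$ contains the field $K(\End A)$ over which the geometric endomorphisms are defined. The two agree in dimension at most $3$ \cite{BK}, but not in general \cite{SZ}. Among Jacobians, Cantoral-Farf\'an, Lombardo and Voight \cite{CLV} found that they differ for a family of hyperelliptic curves with an action of the quaternion group. Gallese, Goodson and Lombardo determined the connected monodromy field \cite{GGL1} and the Sato-Tate group \cite{GGL2} for the curves $y^2=x^m+1$, whose Jacobians have complex multiplication. We know of no formula that applies to an arbitrary group of automorphisms, or even to the general curve $y^m=F(x)$. We give one here.

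\subsubsection*{Curves with automorphisms}
Let $C/K$ be a smooth, projective, geometrically connected curve with Jacobian $J$. Let a finite group $G$ act faithfully on $C$, on the right, by $K$-automorphisms. Write $\pi\colon C\to B=C/G$ for the quotient and $h$ for the genus of $B$. We fix a multiple $m$ of the exponent of $G$. Unless otherwise stated, \emph{we assume that $K$ contains $E=\Q(\mu_m)$}. To every virtual character $\theta$ of $G$ we attach two invariants.

The first depends only on the ramification. Above each branch point in $B(\Qbar)$ choose a point $P$. If its stabiliser has order $e$, let $g_P$ be the generator that acts on the cotangent space at $P$ by $\exp(2\pi i/e)$. For $0<\alpha<1$, let $n_\alpha(\theta)$ be the multiplicity of $\exp(2\pi i\alpha)$ as an eigenvalue of $g_P$ in $\theta$, summed over the branch points. Put $N(\theta)=\sum_\alpha n_\alpha(\theta)$. Writing $\langle\cdot\rangle$ for the fractional part, we call $\theta$ \emph{balanced} if
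\[
\sum_\alpha n_\alpha(\theta)\langle u\alpha\rangle=N(\theta)/2\qquad\text{for all }u\in(\Z/m\Z)^\times.
\]
The balanced virtual characters form a lattice $\Lambda$. For $\theta\in\Lambda$ we set
\[
\Gamma(\theta)=(2\pi i)^{-N(\theta)/2}\prod_\alpha\Gamma(\alpha)^{n_\alpha(\theta)}.
\]

The second invariant varies with the curve. For a closed point $x$ of $B$, the $E$-valued functions on $\pi^{-1}(x)(\Qbar)$ form a representation $R_x$ of $G\times\Gal_K$. If $\theta$ is the character of an $E[G]$-module $W$, let $\delta_x(\theta)$ be the determinant of $\Gal_K$ acting on $\Hom_G(W,R_x)$. Extend $\delta_x$ multiplicatively to virtual characters. Choose a non-zero rational differential $\omega$ on $B$, defined over $K$, with a simple pole of residue $1$ at every branch point, and put
\[
\kappa_\theta=\prod_{x}\delta_x\bigl(\theta-\theta(1)\mathbf{1}\bigr)^{\ord_x\omega},
\]
where $\mathbf 1$ is the trivial character. This is a character of $\Gal_K$ with values in the roots of unity of $K$. By Kummer theory there is $z_\theta\in\Qbar^\times$ such that $\kappa_\theta(\sigma)=z_\theta/\sigma(z_\theta)$.

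\subsubsection*{The Galois action on determinant classes}
For an irreducible character $\chi$, realised on an $E$-vector space $W_\chi$, let $V_\chi=\Hom_G(W_\chi,\HH^1(C(\C),E))$. We use the same symbol for its $\ell$-adic realisation. For $\theta=\sum e_\chi\chi$, put
\[
D_\theta=\bigotimes_\chi(\det V_\chi)^{\otimes e_\chi},\qquad d(\theta)=\sum_\chi e_\chi\dim V_\chi.
\]
Our first result holds for every $C$.

\begin{maintheorem}\label{thm:A}
Let $\theta\in\Lambda$. The line $D_\theta(d(\theta)/2)$ is spanned by an $E$-linear combination of Hodge classes, the number $\Pi_\theta=z_\theta\,\Gamma(\theta)$ is algebraic, and $\sigma\in\Gal_K$ acts on this line by
\[
\psi_\theta(\sigma)=\Pi_\theta/\sigma(\Pi_\theta).
\]
In particular, $\Pi_\theta\in K(\varepsilon_J)$.
\end{maintheorem}

\subsubsection*{The monodromy group of a general curve}
Let $\bZ$ be the centraliser of $G$ in the group of symplectic similitudes of $\HH^1(C(\C),\C)$. Let $\mu$ be its multiplier and $\det_\theta$ the character through which it acts on $D_\theta$. Let $\bS$ be the common kernel of $\mu$ and all the $\det_\theta$. We regard $\Gl$ as a subgroup of $\bZ$, and we call $C$ \emph{general} if $\Gl\supseteq\bS$.

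\begin{maintheorem}\label{thm:B}
Suppose that $C$ is general. The Mumford-Tate conjecture holds for $J$ at $\ell$, and
\[
K(\varepsilon_J)=K\bigl(\Pi_\theta:\theta\in\Lambda\bigr).
\]
The component of $\Gl$ corresponding to $\sigma\in\Gal(K(\varepsilon_J)/K)$ is
\[
\bigl\{g\in\bZ \bigm\vert {\det}_\theta(g)=\psi_\theta(\sigma)\,\mu(g)^{d(\theta)/2}\text{ for all }\theta\in\Lambda\bigr\}.
\]
\end{maintheorem}

It is enough to let $\theta$ run over a basis of $\Lambda$. The word ``general'' is justified in Section \ref{sec:families}: for every $G$, once $h$ is large enough, the curves that are not general form a thin set in any family of $G$-covers with maximal variation. Section \ref{sec:example} proves the same for cyclic covers of the line, apart from some cases with few branch points. For covers of prime degree the final answer is the following. Here $K$ is any number field.

\begin{maintheorem}\label{thm:C}
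Let $p$ be an odd prime and $n\geq5$. Fix integers $0<a_1,\dots,a_n<p$ whose sum is divisible by $p$. Consider the curves
\[
y^p=F(x),\qquad F=c\prod_{i=1}^n(x-t_i)^{a_i}\in K[x],
\]
with $c\neq 0$ and distinct $t_i\in\Qbar$. Put $f=\prod_i(x-t_i)$ and $\Delta=c^{n-2}\prod_if'(t_i)^{a_i}$. Let $\xi_1$ be a complex character of $\F_p^\times$ of order $p-1$, and let $\xi_2$ be one whose order is the largest power of $2$ dividing $p-1$. For $F$ outside a thin set, $K(\varepsilon_J)$ is obtained from $K(\mu_p)$ by adjoining
\begin{enumerate}
\item $\Delta^{1/p}$, if $\sum_i\xi_1(a_i)=0$,
\item $\disc(f)^{1/2}$, if $\sum_i\xi_2(a_i)=0$,
\end{enumerate}
and nothing else. For every $F$, the field so obtained is contained in $K(\varepsilon_J)$.
\end{maintheorem}

\subsubsection*{Relation with earlier work}
Determinants of cohomology have been studied extensively, and Theorem \ref{thm:A} rests on that theory. Our formula for Frobenius determinants is a consequence of Deligne's product formula \cite{De73}; formulas of this kind, in any dimension, are due to T.~Saito \cite{Sa}. Their counterparts for periods are due to Varchenko \cite{Va} and Saito-Terasoma \cite{ST}. The relation between Gauss sums and Gamma values is a theorem of Deligne \cite[\S7]{De82}. So is the principle that algebraic periods determine the Galois action on Hodge classes, which was applied to monodromy groups in \cite{GGL1,GGL2}. Determinant classes on cyclic covers were studied by Schoen \cite{Sc}. Identity components of monodromy and Hodge groups of covers are treated in \cite{Lo,Ro,XZ,Ve,LLS}. What we add is the determination of all the components, and of the field they define, for an arbitrary finite group.

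\begin{remark*}
A curve that is not general may have further Tate classes, and for such a curve we only obtain a subfield of $K(\varepsilon_J)$. If $K$ does not contain $\mu_m$, we determine $K(\varepsilon_J)$ for the general curves $y^m=F(x)$, but we give equations for the components of $\Gl$ only over $K(\mu_m)$.
\end{remark*}

\section{Determinant classes}

In this section we identify the lines $D_\theta$ that come from Hodge classes. We then recall how to read the Galois action on such a line from a period.

\subsection{Preliminaries}
If $z\in\Qbar^\times$ satisfies $\sigma(z)/z\in K$ for all $\sigma\in\Gal_K$, we write $[z]$ for the character $\sigma\mapsto z/\sigma(z)$. It depends only on $z$ modulo $K^\times$, and its kernel cuts out $K(z)$. We also set
\[
t(\theta)=\theta(1)(h-1)+(\theta,\mathbf 1),
\]
where $(\theta,\mathbf 1)$ is the multiplicity of the trivial character in $\theta$.

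\begin{lemma}\label{lem:hodge}
The line $D_\theta$ has Hodge type
\[
\Bigl(t(\theta)+\sum_\alpha n_\alpha(\theta)(1-\alpha),\ \ t(\theta)+\sum_\alpha n_\alpha(\theta)\alpha\Bigr).
\]
In particular, $\sum_\alpha n_\alpha(\theta)\alpha\in\Z$ and $d(\theta)=2t(\theta)+N(\theta)$. If $\theta$ is balanced, then $N(\theta)$ is even and $D_\theta(d(\theta)/2)$ is spanned by an $E$-linear combination of Hodge classes.
\end{lemma}

\begin{proof}
By the Chevalley-Weil formula \cite{CW}, an irreducible character $\chi$ occurs in $\HH^0(C,\Omega^1)$ with multiplicity $t(\chi)+\sum n_\alpha(\chi)(1-\alpha)$. Applying this to $\chi$ and $\overline\chi$ gives the Hodge type.

Evaluation at a non-zero vector of $W_\chi$ embeds $V_\chi$ in $\HH^1(C(\C),E)$. Using the polarisation for negative exponents, we obtain an embedding of $D_\theta$ in $M\otimes E$, where $M$ is a rational tensor space built from $\HH^1(C)$. The smallest rational subspace of $M$ whose $E$-span contains $D_\theta$ is spanned over $E$ by the conjugates of this line under $\Gal(E/\Q)$. The automorphism $\zeta\mapsto\zeta^u$ of $E$ replaces $\theta$ by its conjugate, and each $\alpha$ by $\langle u\alpha\rangle$. If $\theta$ is balanced, all the conjugate lines therefore have type $(d(\theta)/2,d(\theta)/2)$.
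\end{proof}

\subsection{Periods and the Galois action}
Let $M$ be a Tate twist, of weight $0$, of a tensor space built from $\HH^1$ of an abelian variety over $K$. We identify $M_B\otimes\C$ with $M_{\mathrm{dR}}\otimes_K\C$. The following is the principle used in \cite[\S7]{De82} and \cite{GGL1,GGL2}.

\begin{lemma}\label{lem:period}
Let $v\in M_B\otimes E$ be a non-zero $E$-linear combination of Hodge classes. Suppose that $\Pi v\in M_{\mathrm{dR}}$ for some $\Pi\in\C^\times$. Then $\Pi$ is algebraic, and $\Gal_K$ acts on the $\ell$-adic realisation of $v$ through $[\Pi]$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the $\Q$-vector space of Hodge classes in $M_B$. These classes are absolutely Hodge and defined over $\Qbar$ \cite[Theorem 2.11 and Proposition 2.9]{De82}. Thus $\Gal_K$ acts on $\mathcal H$, compatibly with the $\ell$-adic realisation and with the injection $\mathcal H\otimes\Qbar\to M_{\mathrm{dR}}\otimes_K\Qbar$. Both $v$ and $\Pi v$ lie in $M_{\mathrm{dR}}\otimes_K\Qbar$, so $\Pi\in\Qbar$. An element $\sigma\in\Gal_K$ fixes $E$ and $\Pi v$, whence $\sigma(\Pi)\sigma(v)=\Pi v$.
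\end{proof}

\section{The Galois action on determinant classes}

\subsection{Strategy}
The proof of Theorem \ref{thm:A} has three steps.
\begin{enumerate}
\item We show that the Galois character of $D_\theta$, once divided by $\kappa_\theta$ and suitably twisted, depends only on the integers $n_\alpha(\theta)$ (Proposition \ref{prop:frob}).
\item We realise the same integers using cyclic covers of the line with two or three branch points (Lemma \ref{lem:gen}).
\item We compute the periods of these covers (Lemma \ref{lem:beta}) and apply Lemma \ref{lem:period}.
\end{enumerate}
The last two steps recover Deligne's theorem on Gauss sums and Gamma values. We include them because the fields in our theorems are sensitive to every sign and root of unity.

\subsection{Determinants of Frobenius}
Let $\mathfrak p\nmid m$ be a prime of $K$, with residue field $k$ of order $q$ and geometric Frobenius $\Fr$. Fix a non-trivial additive character $\phi$ of $k$, and put
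\[
g_{\mathfrak p}(\alpha)=-\sum_{z\in k^\times}\lambda_{\mathfrak p}(z)^{m\alpha}\phi(z).
\]
Here $\lambda_{\mathfrak p}$ is the $m$-th power residue character or its inverse. The choice is made in the proof below, and is the same for all $\mathfrak p$, $C$ and $G$.

\begin{proposition}\label{prop:frob}
For every virtual character $\theta$ and almost all $\mathfrak p$, the element $\Fr$ acts on $D_\theta$ by
\[
q^{t(\theta)}\,\kappa_\theta(\Fr)\prod_\alpha g_{\mathfrak p}(\alpha)^{n_\alpha(\theta)}.
\]
\end{proposition}

\begin{proof}
By multiplicativity we may assume that $\theta=\chi$ is irreducible, of degree $r$. The sheaf $\mathcal F=\Hom_G(W_\chi,\pi_*\Qbar_\ell)$ is the direct image of its restriction to the complement of the branch locus, and $\HH^1(B_{\Qbar},\mathcal F)=V_\chi$.

Discard the primes dividing $\ell m|G|$, those where the cover has bad reduction, and those where $\omega$ or its divisor does not reduce well. Cohomology, the stalks along this divisor and the local monodromies are then preserved by specialisation. We may therefore work over $k$, keeping the same notation.

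The product formula (\cite[\S7]{De73}, see also \cite[Th\'eor\`eme 3.2.1.1]{La}) states that
\begin{equation}\label{eq:product}
\prod_{i=0}^2\det\bigl(-\Fr\mid\HH^i(B_{\overline k},\mathcal F)\bigr)^{(-1)^{i+1}}=q^{r(1-h)}\prod_x\epsilon_x.
\end{equation}
Here $x$ runs over the closed points of $B$, and $\epsilon_x$ is the local constant of the Galois representation at $x$. It is taken with respect to the additive character $a\mapsto\phi(\Tr\operatorname{Res}_x(a\omega))$ and the measure giving volume $1$ to the ring of integers.

Fix $x$, of degree $b$, and put $v=\ord_x\omega$. The local representation is tame, and its inertia has order dividing $m$. Since $\mu_m\subset k$, its image is abelian, so it is a sum of $r$ characters. We view them as characters $\lambda$ of the multiplicative group of the local field, with uniformisers corresponding to the geometric Frobenius $\Fr_x$. The local constant of an unramified $\lambda$ is $q^{bv}\lambda(\Fr_x)^v$. A ramified $\lambda$ occurs only at a branch point, where $v=-1$ and $\omega$ has residue $1$. Its local constant is then
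\[
q^{-b}\sum_{z\in k(x)^\times}\lambda(z)^{-1}\phi(\Tr z).
\]

The ramified characters correspond to the eigenvalues $\exp(2\pi i\alpha)\neq1$ of $g_P$, for $P$ above $x$. By the formula for the tame norm residue symbol, the restriction of $\lambda^{-1}$ to $k(x)^\times$ is $\lambda_{\mathfrak p}^{m\alpha}\circ\operatorname{N}_{k(x)/k}$, for one of the two choices of $\lambda_{\mathfrak p}$. This choice depends only on our conventions, and we adopt it. By the Hasse-Davenport relation, the sum above equals $(-1)^{b-1}(-g_{\mathfrak p}(\alpha))^b$.

Let $r'$ be the dimension of the stalk of $\mathcal F$ at $x$, and let $\Phi$ be the determinant of $\Fr_x$ on that stalk. Then
\[
\delta_x(\chi)(\Fr)=(-1)^{(b-1)r'}\Phi,\qquad\delta_x(\mathbf 1)(\Fr)=(-1)^{b-1}.
\]
There are $r-r'$ ramified characters. Hence, whether or not $x$ is a branch point,
\[
\epsilon_x=q^{rbv}\,\delta_x(\chi-r\mathbf 1)(\Fr)^v\prod_{\lambda\text{ ramified}}(-g_{\mathfrak p}(\alpha))^b.
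\]
Since $\omega$ has degree $2h-2$, the right-hand side of \eqref{eq:product} is
\[
(-1)^{N(\chi)}q^{r(h-1)}\kappa_\chi(\Fr)\prod_\alpha g_{\mathfrak p}(\alpha)^{n_\alpha(\chi)}.
\]
The left-hand side is $(-1)^{d(\chi)}q^{-(\chi,\mathbf 1)}\det(\Fr\mid V_\chi)$. The signs agree by Lemma \ref{lem:hodge}.
\end{proof}

\begin{remark}\label{rem:indep}
By Chebotarev's theorem, the proposition shows that $\kappa_\theta$ does not depend on $\omega$. It also shows that, if $\theta$ comes from a quotient of $G$, then $\kappa_\theta$ can be computed on the corresponding quotient of $C$.
\end{remark}

\subsection{Cyclic covers of the line}
Let $m'>1$ divide $m$. Consider a geometrically connected cover
\[
y^{m'}=F(x)=c\prod_{i=1}^n(x-t_i)^{b_i}\in K[x],
\]
where the $t_i$ are distinct and $m'$ divides $\sum b_i$ but none of the $b_i$. Let $\zeta\in\mu_{m'}$ act by $y\mapsto\zeta y$, let $\chi$ be the character $\zeta\mapsto\zeta$, and put $f=\prod(x-t_i)$. The exponent $\alpha$ of $\chi$ at $t_i$ is $\langle b_i/m'\rangle$.

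\begin{lemma}\label{lem:cyclic}
For this cover we may take
\[
z_\chi=\Bigl(c^{n-2}\prod_if'(t_i)^{b_i}\Bigr)^{1/m'}\disc(f)^{1/2}.
\]
\end{lemma}

\begin{proof}
Take $\omega=df/f$. It has simple poles at the $t_i$, with residue $1$, and a simple pole at infinity. Its zeros are those of $f'$.

At a branch point $\delta_x(\chi)$ is trivial. The branch points therefore contribute the signature of the Galois action on the $t_i$, which is $[\disc(f)^{1/2}]$.

At any other finite point $x$, the character $\delta_x(\chi-\mathbf 1)$ is the transfer of the Kummer character of $F(x)$ \cite[Proposition 1.2]{De73}. It is thus $[(\operatorname{N}_{K(x)/K}F(x))^{1/m'}]$. In the same way, the point at infinity contributes $[c^{1/m'}]^{-1}$. Finally, counting roots with multiplicity,
\[
\prod_{f'(z)=0}F(z)=c^{n-1}\prod_i\Bigl(\frac{(-1)^{n-1}f'(t_i)}{n}\Bigr)^{b_i},
\]
and $((-1)^{n-1}/n)^{\sum b_i}$ is an $m'$-th power in $K$.
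\end{proof}

By a \emph{basic symbol} we mean a formal sum $\mathbf a=(\alpha_1)+\dots+(\alpha_n)$, where $n\in\{2,3\}$, the $\alpha_i$ lie in $\frac1m\Z\cap(0,1)$, and $\sum\alpha_i=1$.

\begin{lemma}\label{lem:gen}
Every formal sum $\sum n_\alpha\cdot(\alpha)$, with $\alpha\in\frac1m\Z\cap(0,1)$ and $\sum n_\alpha\alpha\in\Z$, is an integral combination of basic symbols.
\end{lemma}

\begin{proof}
Modulo basic symbols we have $(\frac jm)+(\frac1m)\equiv-(1-\frac{j+1}m)\equiv(\frac{j+1}m)$ for $1\leq j\leq m-2$. Hence $(\frac jm)\equiv j\cdot(\frac1m)$ for $j<m$, and $m\cdot(\frac1m)\equiv(\frac{m-1}m)+(\frac1m)\equiv0$.
\end{proof}

To a basic symbol $\mathbf a$ we attach the cover above with $m'$ the least common denominator of the $\alpha_i$, and with $c=1$, $t_i=i-1$, $b_i=m'\alpha_i$. Write $D_{\mathbf a}$ for its line $D_\chi$. Here $t(\chi)=-1$, and Lemma \ref{lem:cyclic} gives $\kappa_\chi=[z_{\mathbf a}]$, where
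\[
z_{\mathbf a}=e^{\pi i\alpha_1}\quad(n=2),\qquad z_{\mathbf a}=2^{\alpha_1+\alpha_3}e^{\pi i\alpha_2}\quad(n=3).
\]

\begin{lemma}\label{lem:beta}
Let $v$ be a generator of $D_{\mathbf a}$ over $E$. Then $(2\pi i)^{-1}z_{\mathbf a}\prod_i\Gamma(\alpha_i)\cdot v$ is a de Rham class defined over $K$.
\end{lemma}

\begin{proof}
The reflection formula gives
\begin{equation}\label{eq:reflection}
(2\pi i)^{-1}e^{\pi i\alpha}\,\Gamma(\alpha)\Gamma(1-\alpha)=(1-e^{-2\pi i\alpha})^{-1}\in E^\times.
\end{equation}
If $n=2$, then $V_\chi=0$ and $D_{\mathbf a}$ is the trivial line, so this is the assertion.

If $n=3$, the space $V_\chi$ has dimension $1$. Its de Rham realisation is spanned by the regular differential $\eta=y\,dx/f$. Write $\eta=\Pi v$. The character $\chi$ is ramified at $0$ and $1$, so $V_\chi$ is also the $\chi$-part of the cohomology relative to the fibres over these points. We may thus evaluate $v$ on a lift of the segment $[0,1]$, and the result lies in $E$. Up to a root of unity in $E$, the integral of $\eta$ along this lift is
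\[
e^{\pi i(\alpha_2+\alpha_3)}\int_0^1x^{\alpha_1-1}(1-x)^{\alpha_2-1}(2-x)^{\alpha_3-1}dx
=e^{\pi i(\alpha_2+\alpha_3)}\,2^{-\alpha_2}\,\frac{\Gamma(\alpha_1)\Gamma(\alpha_2)}{\Gamma(1-\alpha_3)},
\]
by the substitution $s=x/(2-x)$. This number is non-zero, so it equals $\Pi$ modulo $E^\times$. We conclude by applying \eqref{eq:reflection} to $\alpha_3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
The first assertion is part of Lemma \ref{lem:hodge}. Write $n_\alpha=n_\alpha(\theta)$ and $N=N(\theta)$. By Lemma \ref{lem:gen}, we have $\sum n_\alpha\cdot(\alpha)=\sum_jc_j\mathbf a_j$ for some basic symbols $\mathbf a_j$ and integers $c_j$. Consider the line
\[
L=\Bigl(\bigotimes_jD_{\mathbf a_j}^{\otimes c_j}\Bigr)(w),\qquad w=N/2-\sum_jc_j.
\]
Since $\theta$ is balanced, the formula of Lemma \ref{lem:hodge} shows that $L$ and all its conjugates under $\Gal(E/\Q)$ have type $(0,0)$. Hence $L$ is spanned by an $E$-linear combination of Hodge classes on a product of Jacobians.

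By Lemmas \ref{lem:beta} and \ref{lem:period}, the number $\Gamma(\theta)\prod_jz_{\mathbf a_j}^{c_j}$ is algebraic, and $\Gal_K$ acts on $L$ through $[\Gamma(\theta)]\prod_j[z_{\mathbf a_j}]^{c_j}$. Proposition \ref{prop:frob}, applied to each $\mathbf a_j$, computes the same action in terms of Gauss sums. Comparing the two gives
\[
[\Gamma(\theta)](\Fr)=q^{-N/2}\prod_\alpha g_{\mathfrak p}(\alpha)^{n_\alpha}
\]
for almost all $\mathfrak p$.

We now apply Proposition \ref{prop:frob} to $C$. As $d(\theta)/2=t(\theta)+N/2$, it shows that $\Fr$ acts on $D_\theta(d(\theta)/2)$ by $[z_\theta\Gamma(\theta)](\Fr)$. The formula for $\psi_\theta$ follows from Chebotarev's theorem.

Finally, the algebraic character $\det_\theta\mu^{-d(\theta)/2}$ takes finitely many values on the image of Galois. It is therefore trivial on $\Gl^0$, and so $\Pi_\theta\in K(\varepsilon_J)$. \qed

\section{Computation of the monodromy group}

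\subsection{Proof of Theorem \ref{thm:B}}
The cup product makes $V_{\overline\chi}$ dual to $V_\chi$. If $\chi$ is real, the resulting form on $V_\chi$ is alternating when $\chi$ is orthogonal and symmetric when $\chi$ is symplectic. Hence
\begin{equation}\label{eq:S}
\bS=\prod_{\{\chi\neq\overline\chi\}}\operatorname{SL}(V_\chi)\times\prod_{\chi\text{ orthogonal}}\operatorname{Sp}(V_\chi)\times\prod_{\chi\text{ symplectic}}\operatorname{SO}(V_\chi),
\end{equation}
where the first product is over unordered pairs. This group is connected. The quotient $\bZ/\bS$ is diagonalisable, and all its characters have the form $\det_\theta\mu^{-w}$.

\begin{lemma}\label{lem:finite}
If $\det_\theta\mu^{-w}$ is trivial on $\Gl^0$, then $\theta$ is balanced and $w=d(\theta)/2$.
\end{lemma}

\begin{proof}
Choose a prime $\mathfrak p$ of prime norm $q$ to which Proposition \ref{prop:frob} applies. By hypothesis, $q^{t(\theta)-w}\prod g_{\mathfrak p}(\alpha)^{n_\alpha(\theta)}$ is a root of unity. By Stickelberger's theorem, for each $u\in(\Z/m\Z)^\times$ there is a valuation of $\Qbar$ that takes the value $1$ on $q$ and the value $\langle u\alpha\rangle$ on every $g_{\mathfrak p}(\alpha)$. Thus
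\[
\sum_\alpha n_\alpha(\theta)\langle u\alpha\rangle=w-t(\theta)\qquad\text{for all }u.
\]
Adding the equations for $u=1$ and $u=-1$ gives $w-t(\theta)=N(\theta)/2$.
\end{proof}

Let $\mathbf H\subseteq\bZ$ be the common kernel of the characters $\det_\theta\mu^{-d(\theta)/2}$ for $\theta\in\Lambda$. We have
\[
\Gl^0\subseteq\MT(J)_\C\subseteq\mathbf H.
\]
The first inclusion holds by \cite{De82}, and the second by Lemma \ref{lem:hodge}.

Suppose that $C$ is general. Then $\Gl^0$ contains the connected group $\bS$. A closed subgroup of a diagonalisable group is the common kernel of the characters that are trivial on it. Applying this to $\Gl^0/\bS$ and using Lemma \ref{lem:finite}, we find $\mathbf H\subseteq\Gl^0$. The three groups therefore coincide.

It follows that the components of $\Gl$ are the cosets of $\mathbf H$ that meet the image of Galois. By Theorem \ref{thm:A}, the coset containing the image of $\sigma$ has the equations given in Theorem \ref{thm:B}. It is the trivial coset exactly when $\sigma$ fixes every $\Pi_\theta$. \qed

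\begin{remark}[The Sato-Tate group]
A maximal compact subgroup of $\ker\mu\subset\bZ$ is a product of groups $\operatorname U(d(\chi))$, $\operatorname{USp}(d(\chi))$ and $\operatorname O(d(\chi))$, indexed as in \eqref{eq:S}. For general $C$, the group $\Gl\cap\ker\mu$ is normal in $\ker\mu$, so it meets this product in a maximal compact subgroup. The Sato-Tate group of $J$ thus consists of the elements $g$ of the product for which there is $\sigma\in\Gal_K$ with $\det_\theta(g)=\psi_\theta(\sigma)$ for all $\theta\in\Lambda$.
\end{remark}

\begin{remark}[Endomorphisms]\label{rem:end}
Suppose that $C$ is general and that every non-zero $V_\chi$ has dimension at least $3$. These spaces are then irreducible and pairwise non-isomorphic representations of $\bS$. Hence $\End(J_{\Qbar})\otimes\Q$ is the image of $\Q[G]$, and $K(\End J)=K$. In this case none of the extension $K(\varepsilon_J)/K$ is explained by endomorphisms.
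\end{remark}

\subsection{General curves in families}\label{sec:families}
Being general depends only on $\Gl^0$. It is therefore unaffected by finite extensions of $K$, and in this subsection $K$ is arbitrary. Consider a family of curves over a smooth geometrically connected variety $T/K$, with an action of $G$ defined over a finite extension of $K$. We say that it has \emph{large monodromy} if the Zariski closure of the image of $\pi_1(T(\C))$ contains $\bS$.

\begin{proposition}\label{prop:thin}
In a family with large monodromy, the points of $T(K)$ whose fibre is not general form a thin set. If $T$ is a curve, only finitely many closed points of any given degree have a fibre that is not general.
\end{proposition}

\begin{proof}
The Zariski closure of the $\ell$-adic image of $\pi_1(T)$ contains $\bS$. As $\bS$ is connected, the same holds for every open subgroup of this image. Outside a thin set, the Galois image of the fibre is the whole image \cite[\S10.6]{Se}. Over a curve, it is an open subgroup for all but finitely many points of bounded degree \cite[Theorem 1.1]{CT}.
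\end{proof}

Let $r$ be the largest degree of an irreducible character of $G$, and assume $h>\max(2r+1,r^2)$. Landesman, Litt and Sawin \cite{LLS} prove that, for a $G$-cover of a surface of genus $h$ with any number of branch points, the connected monodromy group of the mapping class group action is the commutator subgroup of the centraliser of $G$ in the symplectic group. This is our group $\bS$. In this range, every family of $G$-covers that dominates the moduli space of the pairs $(B,\text{branch locus})$ has large monodromy.

\section{A complete example: \texorpdfstring{$y^m=F(x)$}{cyclic covers of the line}}\label{sec:example}

In this section $K$ is any number field. Fix $0<a_1,\dots,a_n<m$ with $m\mid\sum a_i$ and $\gcd(m,a_1,\dots,a_n)=1$. We study the family of curves
\[
C\colon y^m=F(x)=c\prod_{i=1}^n(x-t_i)^{a_i}\in K[x],
\]
which we assume to have genus at least $2$. For $0<k<m$, let $\chi_k$ be the character $\zeta\mapsto\zeta^k$ of $\mu_m$, and set
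\[
S_k=\{i: m\nmid ka_i\},\qquad f_k=\prod_{i\in S_k}(x-t_i),\qquad\Delta_k=c^{k(|S_k|-2)}\prod_{i\in S_k}f_k'(t_i)^{ka_i}.
\]
The space $V_k=V_{\chi_k}$ has dimension $|S_k|-2$.

\subsection{The identity component}
Results close to the next one can be found in \cite{Ro,Ve}. We give a proof under the hypotheses that we need.

\begin{proposition}\label{prop:large}
Suppose that $|S_k|\neq4$ for all $k$, and that $|S_k|\notin\{5,6\}$ when $\chi_k$ has order $6$. Then the family has large monodromy.
\end{proposition}

\begin{proof}
We may order the $t_i$ and take $c=1$. The fundamental group is then the pure braid group, generated by Dehn twists $s_{ij}$ about curves enclosing two points. Only the $V_k$ with $|S_k|\geq5$ contribute to $\bS$, and we consider only these. We use the following standard facts \cite{DM,Mc}.
\begin{itemize}
\item The representation $V_k$ is irreducible. The operator $s_{ij}-1$ has rank one on it if $i,j\in S_k$, and is zero otherwise.
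\item For $I\subset S_k$ of size $2$ or $3$, the twist about a curve enclosing the points of $I$ has the eigenvalue $\exp(\pm2\pi ik\sum_{j\in I}a_j/m)$ repeated $|I|-1$ times. The sign is fixed, and the other eigenvalues are $1$.
\end{itemize}
The image of the braid group in $\operatorname{GL}(V_k)$ is infinite. Indeed, by \cite{CoW}, the only exponents with finite monodromy and at least five points are $\pm\frac16(1,1,1,1,2)$ and $\pm\frac16(1,1,1,1,1,1)$, up to permutation. Let $H$ be the identity component of the Zariski closure of the monodromy. It is semisimple \cite[\S4.2]{De71}, so $H\subseteq\bS$, and it acts non-trivially on each $V_k$.

\emph{The group $H$ acts irreducibly on $V_k$.} If there were several isotypic components, some $s_{ij}$ would move one of them. Then $s_{ij}-1$ would be injective on that component, so all the components would be lines. This would force $H$ to act trivially. Hence $V_k=V'\otimes V''$, where $V'$ is irreducible under $H$ and $\dim V'\geq2$, and braids act by operators $g'\otimes g''$.

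Suppose that $\dim V''\geq2$, and let $g'\otimes g''$ be the image of $s_{ij}$ for some $i,j\in S_k$. Its fixed hyperplane meets every subspace $v'\otimes V''$ and every subspace $V'\otimes v''$ non-trivially. So $g'$ and $g''$ are scalar, which is absurd.

\emph{If $V_k\cong V_l$ as representations of $H$, then $k=l$.} By Schur's lemma, $V_l$ is the twist of $V_k$ by a character of the braid group. Each $s_{ij}$ fixes a hyperplane in both spaces, which have dimension at least $3$. The character is therefore trivial. It follows that $S_k=S_l$. Comparing traces gives $(k-l)\sum_{j\in I}a_j\equiv0\pmod m$ for all $I\subset S_k$ of size $2$ or $3$. Hence $(k-l)a_i\equiv0$ for all $i$, and $k=l$.

An irreducible semisimple Lie algebra of matrices that is normalised by a pseudo-reflection is $\mathfrak{sl}$, $\mathfrak{so}$ or $\mathfrak{sp}$ \cite[Theorem 1.5]{Ka}. The dual of $V_k$ is $V_{m-k}$. By the previous step, $H$ thus maps onto $\operatorname{SL}(V_k)$ if $2k\neq m$, and onto $\operatorname{Sp}(V_k)$ if $2k=m$.

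If $H\neq\bS$, Goursat's lemma identifies the Lie algebras of two different factors of $\bS$. Such an identification matches the standard representations up to duality. This contradicts the previous step.
\end{proof}

\subsection{The connected monodromy field}
The character $\theta=\sum e_k\chi_k$ is balanced if and only if
\begin{equation}\label{eq:balanced}
\sum_ke_k\sum_{i\in S_k}\Bigl(\Bigl\langle\frac{uka_i}m\Bigr\rangle-\frac12\Bigr)=0\qquad\text{for all }u\in(\Z/m\Z)^\times.
\end{equation}

\begin{theorem}\label{thm:cyclic}
The field $K(\varepsilon_J)$ contains $\mu_m$ and the numbers
\[
(2\pi i)^{-\frac12\sum_k e_k|S_k|}\prod_k\Bigl(\Delta_k^{1/m}\disc(f_k)^{1/2}\prod_{i\in S_k}\Gamma\bigl(\langle ka_i/m\rangle\bigr)\Bigr)^{e_k},
\]
where $(e_k)$ runs over the integral solutions of \eqref{eq:balanced}. If $C$ is general, these elements generate $K(\varepsilon_J)$ over $K$. Under the hypotheses of Proposition \ref{prop:large}, this is so for all $F$ outside a thin set.
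\end{theorem}

\begin{proof}
The automorphisms of $C$ act faithfully on $J$, so $\mu_m\subset K(\End J)\subseteq K(\varepsilon_J)$. We may therefore replace $K$ by $K(\mu_m)$.

Write $k/m=k'/m'$ in lowest terms. The quotient of $C$ by $\ker\chi_k$ has equation
\[
Y^{m'}=c^{k'}\prod_{i\in S_k}(x-t_i)^{k'a_i},\qquad\text{where }Y=y^k\prod_{i\notin S_k}(x-t_i)^{-ka_i/m}.
\]
By Remark \ref{rem:indep} and Lemma \ref{lem:cyclic}, we can take $z_{\chi_k}=\Delta_k^{1/m}\disc(f_k)^{1/2}$. The trivial character contributes nothing. The statement now follows from Theorems \ref{thm:A} and \ref{thm:B} and Propositions \ref{prop:thin} and \ref{prop:large}.
\end{proof}

When $n=3$ the group $\bS$ is trivial, so every curve in the family is general. These curves are twists of quotients of Fermat curves.

\subsection{Proof of Theorem \ref{thm:C}}
Let $m=p$. Every $S_k$ has $n\geq5$ elements, so Proposition \ref{prop:large} applies. Moreover $f_k=f$ and $\Delta_k=\Delta^k$.

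Regard $e=(e_k)$ as an element of the group ring $\Z[\F_p^\times]$, and let $\theta=\sum e_k\chi_k$. The left-hand side of \eqref{eq:balanced} is an odd function of $u$. Its Fourier coefficient at an odd character $\xi$ is the product of the Bernoulli number $B_{1,\overline\xi}\neq0$ and
\[
\sum_\alpha n_\alpha(\theta)\,\xi(p\alpha)=\xi(e)\sum_i\xi(a_i).
\]
Let $X$ be the set of odd characters $\xi$ with $\sum_i\xi(a_i)\neq0$. It is stable under Galois conjugation, and $\theta$ is balanced if and only if $\xi(e)=0$ for all $\xi\in X$.

For balanced $\theta$, the displayed formula also shows that $n_\alpha(\theta)=n_{1-\alpha}(\theta)$. Since $p$ is odd, \eqref{eq:reflection} then gives $\Gamma(\theta)\in\Q(\mu_p)$. Modulo $K(\mu_p)^\times$, the generators in Theorem \ref{thm:cyclic} are thus
\[
\Delta^{\frac1p\sum ke_k}\disc(f)^{\frac12\sum e_k}.
\]
It remains to decide when $\sum ke_k$ can be prime to $p$, and when $\sum e_k$ can be odd.

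Suppose that $\xi_1\in X$. Then $X$ contains the Teichm\"uller character at a prime above $p$. Reducing the equation $\xi(e)=0$ modulo this prime gives $p\mid\sum ke_k$.

Suppose that $\xi_1\notin X$. Let $\gamma$ generate $\F_p^\times$, and let $Q(T)$ be the quotient of $T^{p-1}-1$ by the $(p-1)$-th cyclotomic polynomial. The element $e=Q(\gamma)$ of the group ring is killed by all characters of order less than $p-1$, so it is balanced. The residue of $\sum ke_k$ is the value of $Q$ at $\gamma\in\F_p$. It is non-zero because $T^{p-1}-1$ is separable modulo $p$.

Suppose that $\xi_2\in X$. Reducing $\xi_2(e)=0$ modulo the prime above $2$ shows that $\sum e_k$ is even.

Suppose finally that $\xi_2\notin X$. Let $e$ be the sum of the elements of $\ker\xi_2$, a group of odd order. The only odd characters with $\xi(e)\neq0$ are the conjugates of $\xi_2$. So $e$ is balanced and $\sum e_k$ is odd. \qed

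\begin{example}
Let $P,Q\in\Q[x]$ be monic of degree $s\geq3$, and consider $y^p=c\,P(x)Q(x)^{p-1}$. Both sums in Theorem \ref{thm:C} vanish. Put
\[
R=c^{2s-2}\disc(P)/\disc(Q).
\]
Then $R$ agrees with $\Delta$ modulo $p$-th powers and with $\disc(f)$ modulo squares. For $(c,P,Q)$ outside a thin set, Remark \ref{rem:end} and Theorem \ref{thm:C} show that $J$ is geometrically simple, with
\[
\Q(\End J)=\Q(\mu_p),\qquad\Q(\varepsilon_J)=\Q\bigl(\mu_p,R^{1/2p}\bigr).
\]
As a function of the parameters, $R$ has a simple zero along $\disc(P)=0$. After enlarging the thin set, the extension $\Q(\varepsilon_J)/\Q(\End J)$ therefore has degree $2p$. If $s\equiv1\pmod p$, it does not depend on $c$, so it cannot be removed by twisting the cover.
\end{example}

\section{Complements}

We return to an arbitrary group $G$ and a field $K\supseteq\Q(\mu_m)$. We describe two situations in which only one of the two factors of $\Pi_\theta$ survives.

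\subsection{Unramified covers}
Suppose that $\pi$ is \'etale. The fibre over a closed point $x$ is a $G$-torsor, and defines a homomorphism $\Gal_{K(x)}\to G^{\mathrm{ab}}$. Composing with the transfer gives $\mathfrak c_x\colon\Gal_K\to G^{\mathrm{ab}}$. Put $\mathfrak c=\prod_x\mathfrak c_x^{\ord_x\omega}$. This is the Artin symbol of a canonical divisor of $B$.

\begin{corollary}
If $\pi$ is \'etale and $C$ is general, then $K(\varepsilon_J)$ is the field cut out by $\mathfrak c$. In particular, $\Gl$ is connected when $G$ is perfect.
\end{corollary}

\begin{proof}
Every $\theta$ is balanced, with $\Gamma(\theta)=1$. By \cite[Proposition 1.2]{De73} we have $\kappa_\theta=(\det\theta\circ\mathfrak c)^{-1}$. Every character of $G^{\mathrm{ab}}$ has the form $\det\theta$, so the claim follows from Theorem \ref{thm:B}.
\end{proof}

\subsection{Definite quaternionic multiplication}
Let $\chi$ be a symplectic irreducible character. It is balanced, and $\psi_\chi$ is the quadratic character that distinguishes the components of the group of orthogonal similitudes of $V_\chi$. It turns out not to depend on the moduli of $C$.

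\begin{corollary}
We have $\psi_\chi=[e^{-\pi iw}]$, where $w=\frac14n_{1/2}(\chi)+\sum_{\alpha<1/2}\alpha\,n_\alpha(\chi)$.
\end{corollary}

\begin{proof}
The Galois representation $\Hom_G(W_\chi,R_x)$ is symplectic and $\chi(1)$ is even, so $\kappa_\chi$ is trivial. Moreover $n_\alpha(\chi)=n_{1-\alpha}(\chi)$, and $n_{1/2}(\chi)$ is even. By \eqref{eq:reflection}, it follows that $\Gamma(\chi)\in E^\times e^{-\pi iw}$.
\end{proof}

\begin{example}
Let $G$ be the quaternion group of order $8$, acting on a hyperelliptic curve so that its centre is generated by the hyperelliptic involution. This is the situation studied in \cite{CLV}. Take $m=4$.

Exactly three branch points have inertia of order $4$. For the character $\chi$ of degree $2$ we thus have $w\in\frac34+\frac12\Z$. Hence $K(\varepsilon_J)$ contains $\mu_8$, for every such curve of every genus. The other irreducible characters are orthogonal, and their $\psi_\chi$ are trivial because the determinant of a symplectic similitude is a power of its multiplier. So $K(\varepsilon_J)=K(\mu_8)$ whenever the curve is general.
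\end{example}

\end{document}
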